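\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{On the existence of extensions in each degree\\
between principal series of complex semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k$, we decide whether $\Ext^k$ between two principal series
representations of a complex semisimple Lie group is nonzero, provided that the
infinitesimal character is regular, and we compute the top nonzero group.
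The same is done for twisted Verma modules.
The resulting condition is NP-complete, already for $k=0$.
For arbitrary infinitesimal character, we show that a space of homomorphisms
between principal series in rank $r$ has dimension at most $\exp(O(r^{3/2}))$.
\end{abstract}

\section{Introduction}
Let $G$ be a complex semisimple Lie group of rank $r$.
Abe~\cite{Abe} found a combinatorial criterion for the existence of a nonzero
homomorphism between two principal series representations of $G$.
He also showed that all the groups $\Ext^k$ vanish when there is no such homomorphism.
This leaves open which of them are nonzero when there is one.
We answer this question for all regular infinitesimal characters, integral or not.
We then ask whether the criterion can be simplified, and how large the space of
homomorphisms can be.

We keep the notation of \cite{Abe}.
Let $\mathfrak g$ be the Lie algebra of $G$, $W$ its Weyl group and $\mathcal P$ the
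weight lattice.
The Verma module $M(\lambda)$ has highest weight $\lambda-\rho$, and $\delta$ is the
duality of the category $\cO$.
We regard Harish-Chandra modules as $\mathfrak g$-bimodules and write $\cH$ for the
category of those of finite length.
For $M,N\in\cO$, the $\operatorname{ad}\mathfrak g$-finite part of $\Hom_\C(M,N)$ is
denoted by $L(M,N)$.
The principal series are the modules $L(M(\nu),\delta M(\nu'))$ with
$\nu-\nu'\in\mathcal P$.
Let $W_\lambda$ be the integral Weyl group of $\lambda$, with simple reflections
$S_\lambda$, length function $\ell$ and longest element $w_\lambda$.

Fix dominant regular weights $\lambda,\mu$ with $\lambda-\mu\in\mathcal P$, and put
\[
 X(x,y)=L(M(x\lambda),\delta M(y\mu))\qquad(x,y\in W_\lambda).
\]
By \cite[Lemma~3.2]{Abe}, two principal series with regular infinitesimal character
either lie in different blocks or are of this form for a common pair $\lambda,\mu$.

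Let $(s_1,\dots,s_l)$ be a word in $S_\lambda$.
A \emph{path} from $z_0$ to $z_l$ along this word is a sequence
$\gamma=(z_0,\dots,z_l)$ in $W_\lambda$ such that, for each $p$,
\[
 z_p=z_{p-1}s_p,\qquad\text{or}\qquad z_p=z_{p-1}\ \text{ and }\ z_{p-1}s_p<z_{p-1}.
\]
In the second case $p$ is called a \emph{stop}. Let $b(\gamma)$ be the number of stops.
Paths are a variant of Deodhar's distinguished subexpressions~\cite{De}.

Given $x_1,y_1,x_2,y_2\in W_\lambda$, take a reduced word of $w_\lambda y_1$ followed by
a reduced word of $y_2^{-1}$.
Let $\Gamma$ be the set of paths from $x_1^{-1}w_\lambda$ to $x_2^{-1}$ along this word.
If $\Gamma\neq\emptyset$, let $b$ be the maximum of $b(\gamma)$ on $\Gamma$, and let $m$
be the number of paths attaining it.
Our main results are the following; throughout, $k\ge0$.

\begin{thm}\label{thm:ps}
The group $\Ext^k_\cH(X(x_1,y_1),X(x_2,y_2))$ is nonzero if and only if
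$\Gamma\ne\emptyset$ and $k\le b+r$.
In that case its dimension is at least $m$, and it is exactly $m$ for $k=b+r$.
\end{thm}

Define $V(x,y)\in\cO$ by $L(M(\lambda),V(x,y))\simeq X(x,y)$.
If $\mu$ is integral, then $V(x,y)$ is the twisted Verma module
$T_{x^{-1}w_0}M(w_0y\mu)$, where $w_0$ is the longest element of $W$.

\begin{thm}\label{thm:tv}
The group $\Ext^k_\cO(V(x_1,y_1),V(x_2,y_2))$ is nonzero if and only if
$\Gamma\ne\emptyset$ and $k\le b$.
In that case its dimension is at least $m$, and it is exactly $m$ for $k=b$.
Moreover,
\[
 \Ext^\bullet_\cH(X(x_1,y_1),X(x_2,y_2))\simeq
 \Ext^\bullet_\cO(V(x_1,y_1),V(x_2,y_2))\otimes{\textstyle\bigwedge^\bullet}\C^r
\]
as graded vector spaces.
\end{thm}

For regular infinitesimal character, Theorem~\ref{thm:ps} contains a criterion for
$\Hom\ne0$ and the vanishing statement of \cite[Theorem~1.1]{Abe}.
Like Abe's criterion, ours requires a search among subexpressions.
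One would prefer a condition that is as easy to test as the Bruhat order, which governs
Verma modules. There is none unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}\label{thm:np}
Let $G=SL_n(\C)$ and $\lambda=\mu=\rho$.
The problem of deciding, from $k$ and the permutations $x_1,y_1,x_2,y_2$, whether
$\Ext^k_\cH(X(x_1,y_1),X(x_2,y_2))\neq0$ is NP-complete.
It remains so for $k=0$ and $y_2=e$.
\end{thm}

Counting paths bounds the dimension of $\Hom$ by $\exp(O(r^2))$.
The last theorem lowers the exponent, with no assumption on the parameters.

\begin{thm}\label{thm:size}
There is an absolute constant $c$ such that $\dim\Hom_\cH(X_1,X_2)\le\exp(c\,r^{3/2})$
for all principal series $X_1,X_2$ of $G$.
For $G=SL_n(\C)$, there are $X_1,X_2$ with
$\dim\Hom_\cH(X_1,X_2)\ge\lfloor n/2\rfloor!$.
\end{thm}

Stroppel~\cite{St2} computed endomorphisms and self-extensions of principal series in
$\cO$, and gave an example with $\dim\Hom>1$.
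Between ordinary Verma modules, the top extension group is due to Carlin~\cite{Ca} and the
next one to Barkley, Gaetz and Lam~\cite{BGL}; see \cite{KM} for the graded groups.
In that special case, nonvanishing in the intermediate degrees can also be obtained from
the curious Lefschetz property of open Richardson varieties (see \cite{GL,LS,Me}), and we
claim no novelty for it.
Our filtration by paths is of the same kind as Maltoni's spectral sequence~\cite{Ma}.
The operators $\xi_f$ and $\Omega$ below are adapted from the dot-sliding homotopies and
the tautological class of Gorsky, Hogancamp and Mellit~\cite{GHM}, and are used in the
spirit of \cite{Me}.

Two questions remain open here.
We do not close the gap between the two bounds in Theorem~\ref{thm:size}.
Nor do we find the nonvanishing degrees for singular parameters, where
Theorem~\ref{thm:tv} does not carry over as it stands.
Indeed, in type $B_2$ with $\mu$ integral and on one wall, Verma modules have projective
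dimension at most one.
Yet $b\geq2$ for every pair of regular Verma modules which translates to
$(M(w_0\mu),M(\mu))$.

\section{General theory}\label{sec:general}
In this section we treat arbitrary words in $S_\lambda$.

\subsection{Soergel bimodules}
Let $\cO_\mu$ be the block containing the modules $M_z=M(z\mu)$, $z\in W_\lambda$.
Write $L_z$ for the simple quotient of $M_z$ and $P_z$ for its projective cover.
Let $E$ be the Euclidean space spanned by the integral roots, and let $\alpha_s\in E$ be
the simple root of $s\in S_\lambda$, rescaled to length one.
Let $R$ be the symmetric algebra of $E\otimes\C$, with $E$ in degree $2$.
The shift $\sh1$ raises degrees by one.
Put $B_s=R\otimes_{R^s}R\sh{-1}$, and define
\[
 \iota\colon R\sh1\to B_s,\quad 1\mapsto\tfrac12(\alpha_s\otimes1+1\otimes\alpha_s),
 \qquad
 \varepsilon\colon B_s\to R\sh{-1},\quad f\otimes f'\mapsto ff'.
\]
Let $F_s$ be the complex $\iota\colon R\sh1\to B_s$ in homological degrees $1,0$, and let
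$B_w$ be the indecomposable Soergel bimodule of $w\in W_\lambda$.
We use the following known facts \cite{So1,So2,St1,Ro}.

\begin{enumerate}
\item[(F1)] The block $\cO_\mu$ has a graded version. Soergel bimodules act on both
versions by exact functors, which we write on the right.
The bimodule $B_s$ acts as the wall-crossing functor $\theta_s$, and $\iota,\varepsilon$
give its adjunction maps. The functors $B_w$ and $B_{w^{-1}}$ are biadjoint.
\item[(F2)] With the top of each $M_z$ in degree $0$, there are exact sequences
\begin{align*}
 &0\to M_z\sh1\xrightarrow{\iota}M_zB_s\to M_{zs}\to0 &&(zs>z),\\
 &0\to M_{zs}\to M_zB_s\xrightarrow{\varepsilon}M_z\sh{-1}\to0 &&(zs<z).
\end{align*}
\item[(F3)] In the homotopy category, the $F_s$ are invertible and satisfy the braid
relations. Thus a reduced word of $w$ defines a complex $F_w$, which acts on
$D^b(\cO_\mu)$ by an equivalence.
\item[(F4)] The group $\Ext^k_\cO(M_z,\delta M_{z'})$ is $\C$ if $k=0$ and $z=z'$, and is
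zero otherwise.
\end{enumerate}

\subsection{Extensions and paths}
\begin{lem}\label{lem:ext}
Let $\beta_1,\dots,\beta_b\in E$ be unit vectors.
In the exterior algebra on $\eta_1,\dots,\eta_b$, put
\[
 \xi_f=\sum_p(f,\beta_p)\eta_p\quad(f\in E),\qquad
 \Omega=\sum_{p<q}(\beta_p,\beta_q)\eta_p\eta_q .
\]
For each $k\le b$, some product of these elements is nonzero and has degree $k$.
\end{lem}
\begin{proof}
Regard these elements as forms on $\mathbb R^b$.
The common kernel of the $\xi_f$ is the kernel of the Gram matrix of the $\beta_p$.
The sum of the Gram matrix and the skew-symmetric matrix of $\Omega$ is unitriangular.
Hence no nonzero vector in the radical of $\Omega$ is killed by all the $\xi_f$.
Choose $\xi_{f_1},\dots,\xi_{f_i}$ which restrict to a basis of the dual of the radical.
Then $b=i+2j$ for some $j$, and $\xi_{f_1}\dotsm\xi_{f_i}\Omega^j\ne0$.

If $i>0$, the subproducts of this product have all degrees from $0$ to $b$.
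If $i=0$, then $\Omega$ is symplectic, and we use $\Omega^{j'}$ for $j'\le j$ and
$\xi_{\beta_1}\Omega^{j'}$ for $j'<j$.
\end{proof}

\begin{thm}\label{thm:word}
Let $\Gamma$ be the set of paths from $z$ to $z'$ along a word $(s_1,\dots,s_l)$, and
define $b,m$ as in the introduction. Put $K=M_zF_{s_1}\dotsm F_{s_l}$ and
$e_k=\dim\Hom_{D^b(\cO)}(K,\delta M_{z'}[k])$. Then
\[
 e_k\le\sum_{\gamma\in\Gamma}\binom{b(\gamma)}{k}.
\]
If $\Gamma\ne\emptyset$ and $k\le b$, then $e_k\ge m$. In particular $e_b=m$.
\end{thm}
\begin{proof}
Put $\Phi(M)=\Hom_\cO(M,\delta M_{z'})^*$, graded so that $\Phi(M_{z'})$ is in degree $0$.
By (F4), $\Phi$ is exact on modules with Verma flags and $e_k=\dim H_k(\Phi K)$.
Regard $\varepsilon$ as an endomorphism of $F_s$ of homological degree $1$ and internal
degree $2$. Let $\eta_p$ be the operator which it induces on $K$ through the $p$-th
factor, with the Koszul sign. The $\eta_p$ anticommute and have square zero.

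\emph{Step 1: a filtration.}
We apply (F2) to $M_uF_s$.
If $us>u$, then $M_u\sh1\to\iota(M_u\sh1)$ is a contractible subcomplex with quotient
$M_{us}$.
If $us<u$, then $M_{us}=\ker\varepsilon$ is a subcomplex with quotient
$M_u\sh1\to M_u\sh{-1}$.
The differential of this quotient is zero, since $M_u$ has only scalar endomorphisms, and
$\varepsilon$ maps its term of homological degree $0$ isomorphically onto the other term.
In both cases the subcomplex is stable under $\varepsilon$.

Apply the remaining factors to each piece and repeat.
We obtain a filtration $(K_i)$ of $K$ by subcomplexes stable under all the $\eta_p$.
Its subquotients are contractible complexes of modules with Verma flags, together with one
complex
\begin{equation}\label{eq:gr}
 M_{z_l}\sh{-b(\gamma)}\otimes{\textstyle\bigwedge}(\eta_p\mid p\text{ is a stop of }\gamma)
\end{equation}
for each path $\gamma=(z_0,\dots,z_l)$ with $z_0=z$.
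On \eqref{eq:gr} the differential is zero, and $\eta_p$ acts by multiplication if $p$ is a
stop and by zero otherwise.
The functor $\Phi$ kills \eqref{eq:gr} unless $z_l=z'$. This gives the upper bound.

\emph{Step 2: chain maps.}
Put $\alpha_p=\alpha_{s_p}$, $u_p=s_1\dotsm s_p$ and $\beta_p=u_{p-1}\alpha_p$.
Define operators $\xi_f$ and $\Omega$ by the formulas of Lemma~\ref{lem:ext}, with indices
running from $1$ to $l$.
We claim that $d\xi_f=-\xi_fd$ and $d\Omega=\Omega d$ on $\Phi K$.

For $f\in E$ and $0\le p\le l$, let $f^{(p)}$ be multiplication by $f$ just after the
first $p$ factors of $F_{s_1}\otimes_R\dots\otimes_RF_{s_l}$.
These operators commute with $d$ and the $\eta_q$.
Put $a_p=\frac12(\alpha_p^{(p-1)}+\alpha_p^{(p)})$. Then
\begin{equation}\label{eq:rel}
\begin{gathered}
 d\eta_p+\eta_pd=a_p,\qquad
 \eta_p\bigl(\alpha_p^{(p)}-\alpha_p^{(p-1)}\bigr)=0,\\
 f^{(p)}=(s_pf)^{(p-1)}+2(f,\alpha_p)a_p .
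\end{gathered}
\end{equation}
The first two identities follow from the formulas for $\iota$ and $\varepsilon$.
The third is immediate for $f=\alpha_p$ and for $f\perp\alpha_p$.

Put $f_p=(u_p^{-1}f)^{(p)}$. The third identity says $f_p=f_{p-1}-2(f,\beta_p)a_p$.
Natural endomorphisms of positive degree vanish on $M_z$ and on $\delta M_{z'}$.
Hence $f_0=f_l=0$ on $\Phi K$, and there
$d\xi_f+\xi_fd=\sum_p(f,\beta_p)a_p=0$.
For $f=\beta_p$ we have $f_{p-1}=\alpha_p^{(p-1)}$ and $f_p=-\alpha_p^{(p)}$, so
\[
 \alpha_p^{(p-1)}=-2\sum_{q<p}(\beta_p,\beta_q)a_q,\qquad
 \alpha_p^{(p)}=-2\sum_{q>p}(\beta_p,\beta_q)a_q
\]
on $\Phi K$. By \eqref{eq:rel} we conclude that
\[
 d\Omega-\Omega d=\sum_{p<q}(\beta_p,\beta_q)(a_p\eta_q-\eta_pa_q)
 =\frac12\sum_p\eta_p\bigl(\alpha_p^{(p)}-\alpha_p^{(p-1)}\bigr)=0 .
\]

\emph{Step 3: the lower bound.}
Fix $k\le b$ and consider the internal degree $2k-b$.
The contribution of $\gamma\in\Gamma$ to homological degree $k+1$ has internal degree
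$2k+2-b(\gamma)>2k-b$.
Therefore all the maps $H_k(\Phi K_{i-1})\to H_k(\Phi K_i)$ are injective in internal
degree $2k-b$.

Suppose that $K_i/K_{i-1}$ belongs to a path $\gamma\in\Gamma$ with $b$ stops.
Lift the element $1$ of the exterior algebra $\Phi(K_i/K_{i-1})$ to a homogeneous
$v\in\Phi K_i$. It is a cycle, because it has homological degree $0$.
Apply Lemma~\ref{lem:ext} to the vectors $\beta_p$ indexed by the stops of $\gamma$.
It gives a product $P$ of the operators $\xi_f$ and $\Omega$, of homological degree $k$,
such that $Pv$ is nonzero in $\Phi(K_i/K_{i-1})$.
By Step~2, $Pv$ is a cycle. It has internal degree $2k-b$, and its class does not come
from $H_k(\Phi K_{i-1})$. This happens for $m$ values of $i$, so $e_k\ge m$.
\end{proof}

\subsection{Polygons of flags}
Let $\sigma_1,\dots,\sigma_{n-1}$ be the simple transpositions in $\fS_n$.
We write $z\in\fS_n$ as its list of \emph{entries} $z(1),\dots,z(n)$.
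At the letter $\sigma_i$, a path exchanges the entries in positions $i,i+1$, or it stops.
A stop is allowed exactly when the left entry is the larger one.

Let $\bB\subset GL_n(\C)$ be the standard Borel subgroup.
The set $\bB z\bB s\bB$ is $\bB zs\bB$ if $zs>z$, and $\bB zs\bB\cup\bB z\bB$ otherwise.
So there is a path from $z$ to $z'$ along $(s_1,\dots,s_l)$ if and only if
\begin{equation}\label{eq:bruhat}
 z'\in\bB z\bB s_1\bB\dotsm\bB s_l\bB .
\end{equation}
We say that a sequence $(u_1,\dots,u_l)$ in $\fS_n$ \emph{closes} if
$1\in\bB u_1\bB\dotsm\bB u_l\bB$.
Equivalently, there is a cyclic sequence of $l$ complete flags whose successive relative
positions are $u_1,\dots,u_l$.
The next reduction is in the style of those for multicommodity flows~\cite{EIS}.

\begin{lem}\label{lem:sat}
Deciding whether a given sequence of permutations closes is NP-hard.
\end{lem}
\begin{proof}
Take a formula in conjunctive normal form with $v$ variables.
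Repeat its list of clauses in $v+1$ rounds, obtaining $q$ clauses, and put $n=2q+2v$.
Colour the $q$ smallest entries by $-$, the $v$ largest by $+$, and the others by $0$.
On colours, the letter $\sigma_i$ always allows an exchange. It allows two different
colours to stay in place only if the left one is larger.
The word $\sigma_i\sigma_i$ always allows both outcomes.

Choose permutations $z$ and $z'$ with colour sequences
\[
 (0,-)^q\,(+,0)^v\qquad\text{and}\qquad(+,0)^v\,(-,0)^q .
\]
In $z$, the first $q$ pairs represent the clauses, listed from right to left.
The last $v$ pairs represent the variables, and the two cells of such a pair are labelled
by the two literals of the variable.
We form a word in three stages.
\begin{enumerate}
\item Apply $\sigma_i\sigma_i$ inside each variable pair.
\item Pass each clause pair in turn across the $2v$ literal cells.
When the pair is in positions $i,i+1$ and the next literal cell is in position $i+2$, use
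$\sigma_{i+1}\sigma_{i+1}\sigma_i\sigma_i$ if the literal occurs in the clause, and
$\sigma_{i+1}\sigma_i$ otherwise.
Afterwards position $i$ is regarded as the literal cell, and positions $i+1,i+2$ as the
clause pair.
\item Apply $\sigma_i\sigma_i$ inside each variable pair again.
\end{enumerate}
We claim that the formula is satisfiable if and only if some path from $z$ along this word
ends with the colour sequence of $z'$.

Given a satisfying assignment, put $+$ on the false literals in stage~1.
In stage~2, move all colours across unchanged, except at the first true literal of each
clause. There leave the three colours $(0,-,0)$ in place, which turns the clause pair into
$(-,0)$. Stage~3 restores the variable pairs.

Conversely, take such a path.
A clause pair is not touched after its passage, so it leaves as $(-,0)$.
Hence, between passages, the literal cells contain all the entries of colour $+$ and none
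of colour $-$.
During a passage, an entry of colour $+$ stays in its literal cell or moves to a later one.
The number of such entries in the first $j$ variable pairs therefore cannot increase, and
it equals $j$ both at the start and at the end.
So each of these entries stays in its own pair and changes its cell at most once in
stage~2.
Thus there is a round in which no literal cell changes colour.
Declare a literal true if its cell has colour $0$ in this round.

In this round every clause pair consists of the colours $0$ and $-$ after each crossing of
a literal cell.
If the literal is not in the clause, both exchanges of colours are forced and the pair is
unchanged.
If the literal is false, the colour $+$ has to move two places to the left, and again the
pair is unchanged.
As each pair does change from $(0,-)$ to $(-,0)$, each clause contains a true literal.
This proves the claim.

Finally, let $w_J$ be the longest element of the Young subgroup preserving the colours.
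The corresponding parabolic subgroup is $\bB w_J\bB w_J\bB$.
By \eqref{eq:bruhat}, the formula is satisfiable if and only if
$(w_J,w_J,z,s_1,\dots,s_l,(z')^{-1})$ closes, where $(s_1,\dots,s_l)$ is our word.
\end{proof}

The following lemma is suggested by the Markov stabilization of braids.

\begin{lem}\label{lem:triangle}
From a sequence $(u_1,\dots,u_{3q})$ in $\fS_n$ one can construct in polynomial time a
triple in $\fS_{nq}$ which closes if and only if the sequence does.
\end{lem}
\begin{proof}
In a space of dimension $nq$, consider partial flags $A_\bullet,D_\bullet,H_\bullet$ with
$q$ steps of dimension $n$, such that $H$ is opposite to both $A$ and $D$, and
$A_1\oplus D_i=A_{i+1}$ for $i<q$.
These conditions prescribe the three relative positions, and each of them permutes the $q$
blocks.

The flags $A$ and $H$ give a decomposition $U_1\oplus\dots\oplus U_q$ with
$A_i=\bigoplus_{j\le i}U_j$ and $H_{q-i}=\bigoplus_{j>i}U_j$.
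Let $\varphi$ be the projection onto $U_1$ along $D_{q-1}$.
Then $D_i=A_{i+1}\cap\ker\varphi$ for $i<q$, and the condition $D_i\cap H_{q-i}=0$ says
that $\varphi|_{U_{i+1}}$ is an isomorphism.
So such a triple exists and is unique up to isomorphism: the space is $U\otimes\C^q$ with
$\dim U=n$, and
\[
 U_i=U\otimes e_i,\qquad D_i=\bigoplus_{j\le i}U\otimes(e_j-e_{j+1}),\qquad e_{q+1}=0 .
\]
All graded pieces are now identified with $U$. The canonical isomorphisms
\[
 \operatorname{gr}_iA\simeq\operatorname{gr}_{q+1-i}H\simeq
 \operatorname{gr}_iD\simeq\operatorname{gr}_{i+1}A
 \qquad(\operatorname{gr}_{q+1}A:=\operatorname{gr}_1A)
\]
all become $\pm1$.
Refining $A,D,H$ to complete flags thus amounts to choosing a cyclic sequence of $3q$
complete flags in $U$.
The three relative positions of the refinements are block permutation matrices, whose $3q$
nonzero blocks are the successive relative positions in that sequence.
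Take these blocks to be $u_1,\dots,u_{3q}$.
\end{proof}

\subsection{Highest weight filtrations}
We now forget the grading.
Let $C_w$ be the right exact functor $V\mapsto H_0(VF_w)$, the shuffling functor.
Thus $C_s=\operatorname{coker}\iota$, and $C_{uv}=C_uC_v$ if $\ell(uv)=\ell(u)+\ell(v)$.

For $V\in\cO_\mu$, let $h(V)$ be the least length of a filtration of $V$ by quotients of
Verma modules.
It is subadditive on extensions, does not increase on passing to a quotient, and satisfies
$\dim\Hom(V,\delta M_z)\le h(V)$.
Put $\|w\|=\log\max_zh(M_zC_w)$.
By right exactness, $h(VC_w)\le e^{\|w\|}h(V)$. Hence $\|uv\|\le\|u\|+\|v\|$ whenever the
lengths add.
By (F2), $M_zC_w$ has a filtration indexed by the paths from $z$ along a reduced word of
$w$, in which a path ending at $z'$ contributes a quotient of $M_{z'}$.
In particular $\|w\|\le\ell(w)$.

\begin{thm}\label{thm:norm}
There is an absolute constant $c_0$ such that $\|w\|\le c_0\,r^{3/2}$ for all
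$w\in W_\lambda$.
\end{thm}

We first consider a standard parabolic subgroup $\fS_n\subset W_\lambda$.
By the entries of $z\in W_\lambda$ we mean those of $u$, where $z=z'u$, $u\in\fS_n$, and
$z'$ is minimal in $z\fS_n$.
Let $\phi(a)$ be the supremum of $\|w\|$ over all $\mathfrak g$ and $\mu$, and all $w$ in
such a subgroup with $n\le a$.

Let $n=a+t$, and let $g_{a,t}$ exchange the first $a$ entries with the last $t$.
It has the reduced factorization $c_1\dotsm c_t$, where
$c_j=\sigma_{j+a-1}\dotsm\sigma_{j+1}\sigma_j$.
For $0\le j\le t$, let $A_j\simeq\fS_a$ permute the positions $j+1,\dots,j+a$. Then
\begin{equation}\label{eq:slide}
 B_wC_{c_j}\simeq C_{c_j}B_{w'}\qquad(w\in A_{j-1},\ w'=c_j^{-1}wc_j\in A_j).
\end{equation}
Indeed, conjugation by $F_{c_j}$ is a monoidal equivalence, and it sends $F_s$ to $F_{s'}$
by (F3).
It sends $B_s$ to $B_{s'}$, because $B_s[1]$ is the cone of the nonzero graded map
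$F_s\to R\sh1[1]$, which is unique up to a scalar.
By induction on the length, it sends $B_w$ to $B_{w'}$.

For a partition $\nu$ of $a$, let $w_\nu$ be the longest element of the Young subgroup of
type $\nu$ in $A_j$, and put $B_\nu=B_{w_\nu}$. The index $j$ will be clear from the
context.
Let $\cC_j^\nu$ consist of the modules $V$ such that $VBB_\kappa=0$ for all Soergel
bimodules $B$ of $A_j$ and all $\kappa$ strictly dominating $\nu$.
This is a Serre subcategory, stable under the Soergel bimodules of $A_j$.
By \eqref{eq:slide}, $C_{c_j}$ maps $\cC_{j-1}^\nu$ to $\cC_j^\nu$.
Let $\pi_j(V)$ be the largest quotient of $V$ in $\cC_j^\nu$. The functor $\pi_j$ is right
exact.

\begin{lem}\label{lem:cell}
Every $V\in\cO_\mu$ has a filtration with at most $(a!)^2$ subquotients, each of which is
a quotient of $\pi_0(VC_xB_\nu B_\nu)\,C_{x^{-1}}$ for some $\nu$ and some $x\in A_0$.
\end{lem}
\begin{proof}
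For $x\in A_0$, let $\Theta_x$ be the product of the $B_s$ along a fixed reduced word of
$x$, and let $\Theta_x'$ be the product in the opposite order.
Order the pairs $(\nu,x)$ so that $(\kappa,x')$ precedes $(\nu,x)$ if $\kappa$ strictly
dominates $\nu$, or if $\kappa=\nu$ and $\ell(x')<\ell(x)$.
Starting from $V'=V$, go through the pairs and replace $V'$ by the cokernel of the counit
\[
 V'\Theta_xB_\nu B_\nu\Theta_x'\longrightarrow V'.
\]
By the triangle identity, this cokernel is killed by $\Theta_xB_\nu$.
The pair $((1^a),e)$ shows that we end with zero.
So the images $Q$ of the counits are the subquotients of a filtration of $V$.

When $(\nu,x)$ is reached, $V'$ lies in $\cC_0^\nu$. Also $V'\Theta B_\nu=0$ for every
product $\Theta$ of fewer than $\ell(x)$ bimodules $B_s$ with $s\in A_0$, since the
indecomposable summands of $\Theta$ occur in various $\Theta_{x'}$ with
$\ell(x')<\ell(x)$.
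Now $C_x$ is the quotient of $\Theta_x$ by the images of the products with one factor
omitted. Hence $V'\Theta_xB_\nu=V'C_xB_\nu$.
By adjunction, $\Hom(NB_\nu\Theta,V')=0$ for all $N$ and all such $\Theta$.
So the counit factors through $V'C_xB_\nu B_\nu C_{x^{-1}}$, and $Q$ is a quotient of
$VC_xB_\nu B_\nu C_{x^{-1}}$.

Finally, $Q\in\cC^\nu_0$, and for $s\in A_0$ the right adjoint of $C_s$ preserves
$\cC_0^\nu$, being a subfunctor of $\theta_s$.
Therefore the surjection onto $Q$ factors through $\pi_0(VC_xB_\nu B_\nu)C_{x^{-1}}$.
\end{proof}

\begin{lem}\label{lem:pass}
Fix $\nu$ and put $N_j(z)=\pi_j(M_zB_\nu)$.
Then $N_{j-1}(z)C_{c_j}$ has a filtration by at most $e^{3\sqrt a}$ quotients of modules
$N_j(z')$.
\end{lem}
\begin{proof}
We may assume $N_{j-1}(z)\neq0$.
The module $M_zB_\nu$ depends only on the coset of $z$ modulo the Young subgroup.
So we may also assume that the entries of $z$ increase within each of its blocks.
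Write these blocks as the rows of a tableau $T$ of shape $\nu$.
We first show that the columns of $T$ increase.

Put $y=zw_\nu$. The module $M_zB_\nu\simeq M_yB_\nu$ is a quotient of $P_yB_\nu$, which is
a direct sum of copies of $P_y$. Hence $L_y\in\cC_{j-1}^\nu$.
Write $y=y'u$ with $u\in A_{j-1}$ and $y'$ minimal in its coset.
The module $M_{y'}B_u$ has a Verma flag with factors $M_{y'v}$, $v\le u$, and it surjects
onto $M_y$. By adjunction, $L_yB_{u^{-1}}\ne0$.

Let $\kappa$ be the Robinson--Schensted shape of $u$, normalized so that
$\kappa_1+\dots+\kappa_i$ is the largest size of a union of $i$ decreasing
subsequences~\cite{Gr}. The blocks of $u$ decrease, so $\kappa$ dominates $\nu$.
Two-sided cells of $\fS_a$ are given by shapes~\cite{KL}. Thus $B_{u^{-1}}$ is a summand of
some $BB_\kappa B'$, and it follows that $\kappa=\nu$.
If $T(i,p)>T(i+1,p)$, then
\[
 T(i,\nu_i),\dots,T(i,p),T(i+1,p),\dots,T(i+1,1)
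\]
is a decreasing subsequence of the entries of $y$, of length $\nu_i+1$.
Together with the first $i-1$ blocks, it contradicts $\kappa=\nu$.
So the columns of $T$ increase.

The module $N_{j-1}(z)C_{c_j}$ lies in $\cC_j^\nu$. By \eqref{eq:slide} it is therefore a
quotient of $\pi_j(M_zC_{c_j}B_\nu)$, and it suffices to count the paths from $z$ along
$c_j$.
In such a path one entry travels to the left, and at each stop it is replaced by a larger
entry of $T$. The path is determined by the set of these entries.
They form a decreasing subsequence when $T$ is read by rows from the top.
As the rows and columns of $T$ increase, their boxes form an antichain in the diagram of
$\nu$.
An antichain is the set of corners of a subdiagram.
So the number of paths is at most the number of partitions of size $\le a$.
For every $\tau>0$ this is at most
$e^{a\tau}\prod_{i\ge1}(1-e^{-i\tau})^{-1}\le\exp(a\tau+\pi^2/(6\tau))$.
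Take $\tau=a^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Put $g=g_{a,t}$ and apply Lemma~\ref{lem:cell} to $V=M_z$.
Each $M_uB_\nu$ has a Verma flag of length at most $a!$, so
$h(M_zC_xB_\nu)\le a!\,e^{\phi(a)}$.
Hence $\pi_0(M_zC_xB_\nu B_\nu)$ is filtered by at most that many quotients of modules
$N_0(z')$.
We have $C_{x^{-1}}C_g=C_gC_{x'}$ with $x'\in A_t$.
Using Lemma~\ref{lem:pass} $t$ times, and $h(N_t(z'))\le a!$, we obtain
\begin{equation}\label{eq:swap}
 \|g_{a,t}\|\le3t\sqrt a+2\phi(a)+4a\log a .
\end{equation}

We prove by induction that $\phi(a)\le\omega a^{3/2}$ for all powers $a$ of $2$, where
$\omega=200$. For $a\le64$ this follows from $\|w\|\le\ell(w)$.
Assume it for all powers of $2$ up to $a$.
Let $\psi(a,t)$ be the supremum of $\|w\|$ over the elements $w$ which interleave a block
of at most $a$ entries with the next $t$ entries, keeping the order within each block.
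Split the first block into two parts of size at most $a/2$.
Let $t_1$ be the number of entries of the second block which end up to the left of the
whole second part.
We can exchange the second part with these $t_1$ entries, and then interleave the two
parts with $t_1$ and $t-t_1$ entries respectively.
No two entries cross twice, so the lengths add.
By \eqref{eq:swap} and $\log a\le\sqrt a$,
\[
 \psi(a,t)\le3t\sqrt{a/2}+3\omega(a/2)^{3/2}
 +\max_{t_1}\bigl(\psi(a/2,t_1)+\psi(a/2,t-t_1)\bigr).
\]
Since $\psi(1,t)\le t$, induction gives $\psi(a,t)\le9t\sqrt a+4\omega a^{3/2}$.
A permutation of at most $64a$ entries is obtained by permuting inside $64$ blocks of size
at most $a$, and then merging these blocks one at a time from the right.
Again the lengths add, so
\[
 \phi(64a)\le64\bigl(\phi(a)+\psi(a,64a)\bigr)
 \le(\tfrac58\omega+72)(64a)^{3/2}\le\omega(64a)^{3/2}.
\]
As $\phi$ is monotone, $\phi(n)=O(n^{3/2})$ for all $n$.

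In a component of type $B_n$, $C_n$ or $D_n$, the minimal representatives of the double
cosets of $\fS_n$ are the signed permutations $v_j=(-j,\dots,-1,j+1,\dots,n)$, with $j$
even in type $D$.
Every element is a product $uv_ju'$ with $u,u'\in\fS_n$ in which the lengths add.
The lengths also add in $v_{i+i'}=v_i\,g_{i,i'}\,v_{i'}$.
For $j>2$ write $j=i+i'$ with $i,i'\le2j/3$, both even in type $D$.
Since $(1/3)^{3/2}+(2/3)^{3/2}<1$, induction gives $\|v_j\|=O(j^{3/2})$.
An exceptional component contributes a bounded amount.
Summing over the components of $W_\lambda$ proves the theorem.
\end{proof}

\section{Proof of the main theorems}
We now apply Section~\ref{sec:general} to principal series.
Let $Z$ be the centre of $U(\mathfrak g)$ and $\mathfrak m$ the annihilator of
$M(\lambda)$ in $Z$.
By \cite[5.9]{BG}, the functor $L(M(\lambda),\cdot)$ identifies $\cO_\mu$ with a block of
the category of those objects of $\cH$ which are killed by $\mathfrak m$ on the right.
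The bifunctor $L$ commutes with translation functors in each variable
\cite[Chapter~6]{Ja}.
For finite-dimensional $U$ we have
$\Hom_{\mathfrak g}(U,L(M,N))=\Hom_{\mathfrak g}(U\otimes M,N)$.
Hence $L(M,N)$ is exact in each variable as long as $M$ has a Verma flag and $N$ has a
dual Verma flag.

\begin{lem}\label{lem:ps}
In $D^b(\cO_\mu)$ we have $V(x,y)\simeq M_{x^{-1}w_\lambda}F_{w_\lambda y}$ and
$V(x,y)F_{y^{-1}}\simeq\delta M_{x^{-1}}$.
\end{lem}
\begin{proof}
Let $s\in S_\lambda$ and $sx<x$. By \cite{Jo}, in the form of
\cite[Lemma~3.3\,(2),\,(3)]{Abe},
\begin{align*}
 L(M(x\lambda),M_z)&\simeq L(M(sx\lambda),M_{sz})&&(sz<z),\\
 L(M(x\lambda),\delta M_z)&\simeq L(M(sx\lambda),\delta M_{sz})&&(sz>z).
\end{align*}
Since $\delta M_{w_\lambda}\simeq M_{w_\lambda}$, iteration gives
$V(x,w_\lambda)\simeq M_{x^{-1}w_\lambda}$ and $V(x,e)\simeq\delta M_{x^{-1}}$.

For $ys>y$, the dual of (F2) is an exact sequence
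$0\to\delta M_{ys}\to\theta_s\delta M_{ys}\to\delta M_y\to0$ whose first map is the
adjunction map.
Applying $L(M(x\lambda),\cdot)$, we get $V(x,ys)F_s\simeq V(x,y)$.
Now descend from $w_\lambda$ to $y$, and from $y$ to $e$.
\end{proof}

Suppose that $\mu$ is integral.
The twisting functor $T_w$ is right exact, commutes with wall-crossing functors and their
adjunction maps, and sends $M_e$ to $M_w$ \cite{AL,AS}.
So $T_wM_u=T_w(M_eC_u)\simeq M_wC_u$.
With Lemma~\ref{lem:ps}, this identifies $V(x,y)$ with the twisted Verma module named in
the introduction.

\begin{lem}\label{lem:HC}
For $V\in\cO_\mu$, regarded also as an object of $\cH$, we have
\[
 \Ext^k_\cH(V,V(x,y))\simeq
 \bigoplus_q\Ext^{k-q}_\cO(V,V(x,y))\otimes{\textstyle\bigwedge^q}\C^r .
\]
\end{lem}
\begin{proof}
The complex of functors $F_s=[\mathrm{Id}\to\theta_s]$ also acts on the derived category
of the relevant block of $\cH$, and it has a right adjoint $[\theta_s\to\mathrm{Id}]$.
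Both are compatible with $D^b(\cO_\mu)\to D^b(\cH)$, and they are mutually inverse on
$D^b(\cO_\mu)$.
By Lemma~\ref{lem:ps} and adjunction, we may therefore replace $V(x,y)$ by a dual Verma
module $N$, and $V$ by the complex $VF_{y^{-1}}$.

Let $\widetilde\cH$ be the category of all bimodules with locally finite adjoint action.
The functor $D^b(\cH)\to D^+(\widetilde\cH)$ is fully faithful. Indeed, by the Artin--Rees
lemma for central ideals, a subobject of finite length of a finitely generated bimodule
embeds into a quotient of finite length.
The inclusion into $\widetilde\cH$ of the bimodules killed by $\mathfrak m$ has the right
adjoint $\Hom_Z(Z/\mathfrak m,\cdot)$, where $Z$ acts on the right.
The projective generators $U\otimes U(\mathfrak g)$ of $\widetilde\cH$, with $\dim U<\infty$,
are free over $Z$ by Kostant's theorem. So injective objects of $\widetilde\cH$ are
injective over $Z$, and the derived functors of this adjoint are
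$\Ext^q_Z(Z/\mathfrak m,\cdot)$.

Since $Z$ is a polynomial ring in $r$ variables,
$\Ext^q_Z(Z/\mathfrak m,N)\simeq N\otimes\bigwedge^q\C^r$.
Thus $R\Hom_Z(Z/\mathfrak m,N)$ lies in $D^b(\cO_\mu)$.
It is isomorphic to $\bigoplus_qN\otimes\bigwedge^q\C^r[-q]$, because
$\Ext^{>0}_\cO(N,N)=0$. The lemma follows by adjunction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ps} and \ref{thm:tv}]
By Lemma~\ref{lem:ps} and (F3),
\begin{equation}\label{eq:main}
 \Ext^k_\cO(V(x_1,y_1),V(x_2,y_2))\simeq
 \Hom_{D^b(\cO)}\bigl(M_{x_1^{-1}w_\lambda}F_{w_\lambda y_1}F_{y_2^{-1}},\,
 \delta M_{x_2^{-1}}[k]\bigr).
\end{equation}
Theorem~\ref{thm:word} and Lemma~\ref{lem:HC} now give Theorem~\ref{thm:tv}.
Theorem~\ref{thm:ps} follows from it, since $\bigwedge^q\C^r$ is nonzero exactly for
$0\le q\le r$ and is one-dimensional for $q=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
By Theorem~\ref{thm:ps}, a path in $\Gamma$ with at least $k-r$ stops is a certificate.
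So the problem is in NP.
By Lemmas~\ref{lem:sat} and \ref{lem:triangle}, after padding the sequence with identity
elements, it is NP-hard to decide whether a triple $(u_1,u_2,u_3)$ closes.
Choose the parameters so that $x_1^{-1}w_0=u_1$, $w_0y_1=u_2$, $x_2=u_3$ and $y_2=e$.
By \eqref{eq:bruhat}, the triple closes if and only if $\Gamma\neq\emptyset$, that is, if
and only if there is a nonzero homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
First let the infinitesimal character be regular.
For $k=0$, the right-hand side of \eqref{eq:main} is
$\Hom(M_{x_1^{-1}w_\lambda}C_{w_\lambda y_1}C_{y_2^{-1}},\delta M_{x_2^{-1}})$.
Its dimension is at most $\exp(2c_0r^{3/2})$ by Theorem~\ref{thm:norm}.

In general, write $X_1=TX_1'$, where $X_1'$ is a regular principal series and $T$ is
translation onto the walls on both sides. Let $T^*$ be the adjoint of $T$.
Then $\Hom(X_1,X_2)=\Hom(X_1',T^*X_2)$.
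Translation of a Verma module out of the walls has a Verma flag of length at most $|W|$.
By the exactness of $L$, the module $T^*X_2$ is filtered by at most
$|W|^2=\exp(O(r^{3/2}))$ regular principal series. This proves the upper bound.

For the lower bound, put $t=\lfloor n/2\rfloor$ and $g=g_{t,t}\in\fS_{2t}\subset\fS_n$.
The entries of $g$ are $t+1,\dots,2t,1,\dots,t$. Call an entry large if it exceeds $t$.
Consider a path from $g$ along $c_1\dotsm c_t$.
At the start of $c_j$ the travelling entry is $j$.
By induction, the $t$ positions to its left contain some large entries, in increasing
order, and some entries smaller than $j$.
A first stop is possible exactly at a large entry.
That entry then travels, and it exceeds all the entries which it still has to meet.
So $c_j$ contains at most one stop, and a stop removes one large entry from the $t$
positions. Hence a path has at most $t$ stops, and exactly $t!$ paths have $t$ stops.

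The reverse of a path is a path along the reversed word.
So a path from $g$ to $g$, along $c_1\dotsm c_t$ followed by its reverse, has at most $2t$
stops, and at least $t!$ such paths have $2t$ stops.
Take $\lambda=\mu=\rho$ and $x_1^{-1}w_0=w_0y_1=x_2^{-1}=y_2=g$.
Then $m\ge t!$, and Theorem~\ref{thm:ps} gives $\dim\Hom\ge t!$.
\end{proof}

\end{document}
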